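# Weakly enriched categories over an arbitrary combinatorial model category

Claude

*Autonomous unpublished manuscript*

## Introduction

Tamsamani's $n$-nerves and the Segal $n$-categories of Hirschowitz and Simpson rest on one principle: a composition law is replaced by a simplicial object whose Segal maps are equivalences. Pellissier [Pe] turned the inductive step of these constructions into a theorem about a general model category $M$. It gives a model structure on the category $\mathrm{PC}(M)$ of $M$-precategories, in which a map is a weak equivalence when its categorification is fully faithful and essentially surjective. The final form of that theorem has nineteen hypotheses. In particular $M$ must be simplicial, its cofibrations must be the monomorphisms, and a suitable interval must exist.

Lurie [Lu] and Simpson [Si] shortened the list. The strongest statement we know is Simpson's: the model structure exists when $M$ is tractable, left proper and cartesian, and with the Reedy cofibrations it has these three properties again. For suitable cartesian $M$, Haugseng [Ha] identified its homotopy theory with that of the enriched $\infty$-categories of Gepner and Haugseng [GH]. These works all need products in $M$ to preserve colimits. Stanculescu [St, Theorems 2.3 and 2.12] dispenses with this for left proper $M$, but only for a fixed set of objects, where essential surjectivity does not arise.

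Our aim is to remove all three of Simpson's hypotheses. Let $M$ be **any combinatorial model category**, with underlying $\infty$-category $\mathcal M$. The central theorem (Theorem 3.10) says the following.

- $\mathrm{PC}(M)$ always has a left proper combinatorial model structure with the expected weak equivalences. It presents the $\infty$-categories enriched in $(\mathcal M,\times)$.
- The usual projective, Reedy or injective cofibrations can be used exactly when $M$ satisfies a condition (P). Left properness implies (P). The two are equivalent when the initial object of $\mathcal M$ is strict, for instance when $M$ is cartesian.
- For left proper $M$ and the usual cofibrations, the fibrant objects are the Segal categories that are fibrant with their objects fixed.

Chapter 1 defines the weak equivalences. We embed $\mathcal M$ in a presheaf category, which reduces all questions about intervals to Rezk's theory of complete Segal spaces [R1]. The indexing categories $\Delta_X$ come from Bergner and Lurie.

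Chapter 2 determines which colimits are preserved by categorification. Here is the point that lets us drop left properness. A pushout along a *full* inclusion of precategories involves no nontrivial pushout in $M$, only coproducts, and their summands can be made cofibrant. Restricting the cofibrations in this way is in the spirit of Thomason [Th]. We also show how to remove all endomorphisms from a precategory, by a variant of Segal's unravelling [Se].

Chapter 3 checks the hypotheses of Smith's recognition lemma and assembles the central theorem. The generating arrows and the construction $\mathrm{Cat}$ used there are Pellissier's. The description of the fibrant objects extends those of Bergner [Bg] and Simpson.

Chapter 4 gives examples. They show that without left properness one can keep neither the usual cofibrations nor the Segal categories as fibrant objects.

## 1. Weakly enriched categories over a model category

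We first describe precategories and their colimits, and then the $\infty$-category in which they are categorified. We use the following standard facts about the localization $M\to\mathcal M$, whose name we omit from the notation ([HA, §1.3.4], [Du], [Ci, Ch. 7], [R2]).

**(M1)** $\mathcal M$ is presentable. The localization preserves the initial object $\emptyset$, the terminal object $*$, finite products of fibrant objects, and $\lambda$-filtered colimits for large $\lambda$. It sends homotopy colimits to colimits.

**(M2)** For a small category $J$, $\mathrm{Fun}(J,\mathcal M)$ is the localization of $\mathrm{Fun}(J,M)$ at the objectwise weak equivalences.

**(M3)** If $M$ is left proper, pushouts along cofibrations are homotopy pushouts, and $C/M$ presents $\mathcal M_{C/}$ for every object $C$.

### 1.1 Precategories

For a set $X$, the category $\Delta_X$ has as objects the sequences $s=(x_0,\dots,x_n)$ in $X$. It has one arrow $s\varphi\to s$ for each $\varphi:[m]\to[n]$ in $\Delta$.

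**Definition 1.1.** A *diagram* $A$ is a set $X=\operatorname{Ob}A$ with a functor $A:\Delta_X^{op}\to M$. A morphism $f:A\to B$ is a map on objects together with natural maps $A(s)\to B(fs)$. A diagram is:

- a *weak precategory* if every $A(x)\to *$ is a weak equivalence;
- a *precategory* if every $A(x)$ is $*$;
- a *Segal category* if it is a precategory and $A(x_0,\dots,x_n)\simeq\prod_i A(x_{i-1},x_i)$ through the Segal maps, the product being taken in $\mathcal M$.

A *levelwise equivalence* is a morphism that is bijective on objects and a weak equivalence on every value.

For $p:X\to Y$, put $(p^*B)(s)=B(ps)$. On diagrams, $p^*$ has the left adjoint $(p_!A)(t)=\coprod_{ps=t}A(s)$. A colimit of diagrams is therefore computed by pushing them forward to the colimit of their object sets. The precategories form a reflective subcategory $\mathrm{PC}(M)$. The reflection $\mathrm{Red}$ replaces $A(x,\dots,x)$ by $A(x,\dots,x)\amalg_{A(x)}*$ and leaves the other values unchanged.

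For $K\in M$, let $\theta(n,K)$ be the precategory that Pellissier writes $\Delta[n]\Theta K$. Its objects are $0,\dots,n$. Its value is $*$ on constant sequences, $K$ on the other weakly increasing sequences, and $\emptyset$ elsewhere. Thus
$$\mathrm{Hom}(\theta(n,K),A)=\coprod_{s\in(\operatorname{Ob}A)^{n+1}}\mathrm{Hom}(K,A(s)).\tag{1}$$
We write $\mathrm{pt}=\theta(0,K)$.

**Lemma 1.2.**

(a) Let $A\to B$ be injective on objects, let $g:A\to C$ be arbitrary, and let $D$ be their pushout in $\mathrm{PC}(M)$. Then $\operatorname{Ob}D=\operatorname{Ob}C\amalg(\operatorname{Ob}B\setminus\operatorname{Ob}A)$. If $q:\operatorname{Ob}B\to\operatorname{Ob}D$ is the induced map, then
$$D(t)=\begin{cases}C(t)\amalg_{\coprod_{gs=t}A(s)}\coprod_{gs=t}B(s)&\text{if $t$ lies in }\operatorname{Ob}C,\\ \coprod_{qs=t}B(s)&\text{otherwise.}\end{cases}\tag{2}$$

(b) A $\lambda$-filtered colimit of precategories $A_\alpha$ has object set $\operatorname{colim}\operatorname{Ob}A_\alpha$. Its value at $t$ is the $\lambda$-filtered colimit of the $A_\alpha(s)$ over the pairs $(\alpha,s)$ with $s\mapsto t$.

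(c) $\mathrm{PC}(M)$ is locally presentable.

*Proof:* The formulas in (a) and (b) give the colimits of diagrams. They have value $*$ in degree zero, so they also give the colimits of precategories.

Let $M$ be locally $\mu$-presentable. By (1) and (b), the $\theta(n,K)$ with $K$ $\mu$-presentable are $\mu$-presentable and jointly detect isomorphisms. Since $\mathrm{PC}(M)$ is cocomplete, (c) follows from [AR, Theorem 1.20]. QED.

### 1.2 $\mathcal M$-categories

Choose $\kappa$ such that $\mathcal M$ is $\kappa$-accessible and $*$ is $\kappa$-compact. Let $\mathcal K\subset\mathcal M$ consist of the $\kappa$-compact objects, let $\mathcal S$ be the $\infty$-category of spaces, and put
$$\mathcal E=\mathrm{Fun}(\mathcal K^{op},\mathcal S),\qquad \mathcal P=\mathrm{Fun}(\Delta^{op},\mathcal E).$$
We regard $\mathcal M$ as a reflective subcategory of $\mathcal E$, closed under $\kappa$-filtered colimits. Evaluation at $K\in\mathcal K$ is written $F[K]$. Spaces are regarded as constant presheaves, so that $\mathrm{Map}(Z,G)=\mathrm{Map}(Z,G[*])$ for a space $Z$ and $G\in\mathcal E$.

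Let $\operatorname{cosk}G$ be the simplicial object $[n]\mapsto G^{n+1}$, and let $E=\operatorname{cosk}\{0,1\}$. For a set $Y$, taking fibres $F\mapsto(t\mapsto F(t))$ identifies $\mathcal P_{/\operatorname{cosk}Y}$ with $\mathrm{Fun}(\Delta_Y^{op},\mathcal E)$.

We need three facts from [R1, Theorems 7.2 and 7.7].

- Complete Segal spaces are reflective in simplicial spaces. The maps inverted by the reflection $F\mapsto F^\wedge$ will be called *Rezk equivalences*.
- The projection $F\times E\to F$ is always a Rezk equivalence.
- A map of Segal spaces is a Rezk equivalence if and only if it is fully faithful and essentially surjective.

Full faithfulness of $F\to G$ means that $F\simeq G\times_{\operatorname{cosk}G_0}\operatorname{cosk}F_0$.

**Definition 1.3.** An object $\mathcal C\in\mathcal P$ is an *$\mathcal M$-category* if:

(a) $\mathcal C_0$ is a constant presheaf $Z$;

(b) every $\mathcal C[K]$ is a Segal space;

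(c) the fibres $\mathcal C(x,y)$ of $\mathcal C_1\to Z\times Z$ lie in $\mathcal M$.

It is *complete* if $\mathcal C[*]$ is complete. The complete $\mathcal M$-categories form the full subcategory $\mathrm{Cat}(\mathcal M)\subset\mathcal P$. A map of $\mathcal M$-categories is a *Dwyer–Kan equivalence* if it induces equivalences on all $\mathcal C(x,y)$ and is essentially surjective after evaluation at $*$.

This expresses the enriched $\infty$-categories of [GH], for the cartesian structure of $\mathcal M$, in terms of presheaves. The proofs below use only Definition 1.3.

**Lemma 1.4.** $\mathrm{Cat}(\mathcal M)$ is an accessible localization of $\mathcal P$. We write $L$ for the reflection.

*Proof:* Conditions (a), (b) and completeness say that $\mathcal C$ is local for the maps $K\times\Delta^0\to\Delta^0$, for the products of the $K$ with the spine inclusions, and for $E\to\Delta^0$.

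For $U\in\mathcal E$, put $\Sigma U=(U\times\Delta^1)\amalg_{U\times\partial\Delta^1}\partial\Delta^1$. Given (a), the fibre of $\mathrm{Map}(\Sigma U,\mathcal C)\to Z\times Z$ over $(x,y)$ is $\mathrm{Map}(U,\mathcal C(x,y))$. So (c) is locality for the image under $\Sigma$ of a set of maps defining $\mathcal M\subset\mathcal E$. QED.

A *hom object* is an object of the form $\mathcal C(x,y)$ with $\mathcal C\in\mathrm{Cat}(\mathcal M)$. A map in $\mathcal E$ is *invisible* if $\mathrm{Map}(-,H)$ inverts it for every hom object $H$. Every map inverted by the reflection $\mathcal E\to\mathcal M$ is invisible.

**Lemma 1.5.** A map $F\to G$ in $\mathcal P$ is inverted by $L$ in each of the following cases.

(i) $F_0\simeq G_0$ is a set $Y$, and every $F(t)\to G(t)$ is invisible.

(ii) $F_0$ and $G_0$ are constant, and every $F[K]\to G[K]$ is a Rezk equivalence.

*Proof:* Let $\mathcal C$ be complete, with $\mathcal C_0=Z$.

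(i) For $u:Y\to Z$, put $u^*\mathcal C=\mathcal C\times_{\operatorname{cosk}Z}\operatorname{cosk}Y$. The fibre of $\mathrm{Map}(F,\mathcal C)\to Z^Y$ over $u$ is the space of natural transformations $F\to u^*\mathcal C$ on $\Delta_Y^{op}$. This is an end of the spaces $\mathrm{Map}(F(t),u^*\mathcal C(t'))$, and each $u^*\mathcal C(t')$ is a finite product of hom objects. The same holds for $G$, so the fibres agree.

(ii) Define $\mathcal C^\wedge$ by $\mathcal C^\wedge[K]=\mathcal C[K]^\wedge$. The map $\mathcal C\to\mathcal C^\wedge$ is fully faithful at every $K$, so
$$\mathrm{Map}(F,\mathcal C)\simeq\mathrm{Map}(F,\mathcal C^\wedge)\times_{\mathrm{Map}(F_0,\mathcal C^\wedge_0)}\mathrm{Map}(F_0,\mathcal C_0).$$
Since $F_0$ is constant and $\mathcal C[*]$ is complete, the last two spaces are equivalent. Hence $\mathrm{Map}(F,\mathcal C)\simeq\mathrm{Map}(F,\mathcal C^\wedge)$, and likewise for $G$. By hypothesis $\mathrm{Map}(-,\mathcal C^\wedge)$ inverts $F\to G$. QED.

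**Proposition 1.6.** For an $\mathcal M$-category $\mathcal C$, the map $\mathcal C\to L\mathcal C$ is a Dwyer–Kan equivalence. A map of $\mathcal M$-categories is inverted by $L$ if and only if it is a Dwyer–Kan equivalence.

*Proof:* A Dwyer–Kan equivalence $\mathcal C\to\mathcal D$ is fully faithful at every $K$. It is also essentially surjective at every $K$, because $\mathcal D[*]\to\mathcal D[K]$ is an equivalence on objects. So $L$ inverts it by Lemma 1.5(ii).

Put $Z'=\mathcal C^\wedge[*]_0$ and $\mathcal C'=\mathcal C^\wedge\times_{\operatorname{cosk}\mathcal C^\wedge_0}\operatorname{cosk}Z'$. The natural map $\mathcal C\to\mathcal C'$ is fully faithful at every $K$, and $\mathcal C_0\to Z'$ is surjective on $\pi_0$. Hence $\mathcal C'$ satisfies (a)–(c). It is complete since $\mathcal C'[*]=\mathcal C[*]^\wedge$. Thus $\mathcal C\to\mathcal C'$ is a Dwyer–Kan equivalence and $\mathcal C'=L\mathcal C$.

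It follows that a map inverted by $L$ induces equivalences on hom objects and on $\mathcal C[*]^\wedge$. It is therefore a Dwyer–Kan equivalence. QED.

### 1.3 Equivalences of precategories

The *nerve* of a weak precategory $A$ is the object $NA\in\mathcal P$ with $NA_n=\coprod_sA(s)$. The coproduct is over the sequences of degree $n$ and is taken in $\mathcal E$. A precategory is a Segal category exactly when its nerve is an $\mathcal M$-category.

**Definition 1.7.** The *categorification* of $A$ is $\Gamma A=LNA$. We write $W$ for the class of maps inverted by $\Gamma$.

Clearly $W$ contains the levelwise equivalences, is closed under retracts, and satisfies two out of three. By Proposition 1.6, a map of Segal categories lies in $W$ if and only if it is a Dwyer–Kan equivalence. Proposition 3.8 compares $\Gamma$ with Pellissier's categorification.

The object $\emptyset\in\mathcal M$ is not the initial presheaf, but the map from the initial presheaf to it is invisible. Suppose a diagram is defined to be $\emptyset$ outside a set of sequences that is closed under faces and degeneracies and contains all objects. By Lemma 1.5(i), we may put the initial presheaf at the remaining places in its nerve without changing $\Gamma$. We call the result the *trimmed nerve*.

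**Lemma 1.8.**

(a) $\Gamma$ preserves coproducts of precategories.

(b) If $p:X\to\operatorname{Ob}B$ is surjective, then $p^*B\to B$ lies in $W$.

(c) There are arbitrarily large regular $\lambda$ with the following properties: $\mathrm{PC}(M)$ is locally $\lambda$-presentable; $W$ is closed under $\lambda$-filtered colimits of arrows; and each arrow of $\mathrm{PC}(M)$ in $W$ is a $\lambda$-filtered colimit of members of $W$ between $\lambda$-presentable objects.

*Proof:* (a) The trimmed nerve of a coproduct is the coproduct of the nerves.

(b) For the projection $\pi:\operatorname{Ob}B\times\{0,1\}\to\operatorname{Ob}B$, we have $N(\pi^*B)=NB\times E$, and Lemma 1.5(ii) applies. In particular the two inclusions $B\to\pi^*B$ have homotopic images under $\Gamma$.

In general, choose a section $\sigma$ of $p$. It induces a section of $p^*B\to B$. The map $X\times\{0,1\}\to X$ given by $\mathrm{id}$ and $\sigma p$ induces $\pi^*p^*B\to p^*B$. Hence $\Gamma(\sigma p)\simeq\mathrm{id}$.

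(c) By (M1) and Lemma 1.2(b), $N$ preserves $\lambda$-filtered colimits for large $\lambda$. So $\Gamma$ is accessible, and $W$ is an accessible, accessibly embedded subcategory of the arrow category [HTT, 5.4.6.6]. Apply the uniformization theorem [AR, Theorem 2.19]. QED.

## 2. Preservation of homotopy type by categorification

We study two classes of maps along which colimits can commute with $\Gamma$. The first works for every $M$, and the second needs a hypothesis. We then compare precategories with weak precategories.

### 2.1 Flat inclusions and injective cofibrations

Let $A\to B$ be a map of precategories that is injective on objects. A sequence of $B$ is *old* if all its entries come from $A$, *new* if none does, and *mixed* otherwise.

**Definition 2.1.** The map is a *flat inclusion* if $A(s)\to B(s)$ is an isomorphism for old $s$ and $B(s)$ is cofibrant for mixed $s$.

It is an *injective cofibration* if $A(s)\to B(s)$ is a cofibration for old $s$, $*\to B(s)$ is a cofibration for constant new $s$, and $B(s)$ is cofibrant for all other $s$.

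**Lemma 2.2.** Both classes are closed under pushouts, transfinite compositions and retracts.

*Proof:* For pushouts, use (2). Lifts of a mixed sequence are mixed, lifts of a nonconstant sequence are nonconstant, and a new sequence has exactly one lift.

In a transfinite composite, a sequence that is not old first appears at a successor stage. It is mixed at that stage if it is mixed for the composite. Afterwards its value changes only by isomorphisms, respectively cofibrations.

The inclusion of a retract preserves the three types of sequence, as well as constancy and nonconstancy. So each condition passes to retracts. QED.

**Definition 2.3.** We say that $M$ satisfies **(P)** if the following holds. Let $U_j\to V_j$ be a family of cofibrations, let $U_j\to C$ be maps, and put $D=C\amalg_{\coprod U_j}\coprod V_j$ in $M$. Then for every hom object $H$,
$$\mathrm{Map}(D,H)\longrightarrow\mathrm{Map}(C,H)\times_{\prod\mathrm{Map}(U_j,H)}\prod\mathrm{Map}(V_j,H)\tag{3}$$
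is an equivalence.

**Lemma 2.4.**

(a) A left proper $M$ satisfies (P).

(b) If $M$ satisfies (P) and the initial object of $\mathcal M$ is strict, then $M$ is left proper.

(c) Assume (P). For a continuous chain of cofibrations $C_0\to C_1\to\cdots$ with colimit $C_\infty$ in $M$, we have $\mathrm{Map}(C_\infty,H)\simeq\lim\mathrm{Map}(C_\alpha,H)$ for every hom object $H$.

*Proof:* (a) The object $D$ is the coproduct in $C/M$ of the cofibrant objects $C\amalg_{U_j}V_j$. Apply (M3).

(b) Strictness gives $\emptyset\times H\simeq\emptyset$ in $\mathcal M$. So $\theta(1,H)$ is a Segal category for every $H$, and every $H$ is a hom object by Proposition 1.6. Then (P) says in particular that pushouts along cofibrations are homotopy pushouts, which implies left properness.

(c) Consider $\mathrm{Map}(-,H)$ as a functor from the underlying $\infty$-category of $C_0/M$ to $(\mathcal S_{/\mathrm{Map}(C_0,H)})^{op}$. By (P) it preserves pushouts and coproducts, hence all colimits. The chain is projectively cofibrant in $C_0/M$, so $C_\infty$ is its homotopy colimit there. QED.

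**Proposition 2.5.** The functor $\Gamma$ preserves pushouts along flat inclusions, and colimits of continuous chains of flat inclusions. If $M$ satisfies (P), the same holds for injective cofibrations.

*Proof:* Use the notation of Lemma 1.2(a), and form $F=NB\amalg_{NA}NC$ in $\mathcal P$. Since $A\to B$ is injective on objects, $F_0$ is the set $\operatorname{Ob}D$. The fibre $F(t)$ is given by formula (2) computed in $\mathcal E$. By Lemma 1.5(i), it suffices to show that $F(t)\to D(t)$ is invisible.

Suppose $t$ lies in $\operatorname{Ob}C$. For a flat inclusion both sides are $C(t)$. For an injective cofibration the assertion is (P).

Otherwise, $D(t)$ is a coproduct in $M$ that either has one summand or has only cofibrant summands. It is therefore the coproduct in $\mathcal M$, which is the reflection of $F(t)$.

For a chain, apply Lemma 1.5(i) again. At each sequence, the chain of values is constant in the flat case. In the injective case it is covered by Lemma 2.4(c). QED.

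### 2.2 Removing endomorphisms

Without left properness, a map $*\to V$ in $\mathcal M$ need not come from a map $*\to V'$ in $M$ with $V'\simeq V$. So strict units can be an obstacle to rectification. We avoid it by distributing each object over infinitely many copies.

For $k=(k_0,\dots,k_n)\in\mathbb N^{n+1}$, let $\rho_k:[n]\to[n]/k$ be the surjection in $\Delta$ that collapses every interval $[i,j]$ with $k_i=k_j$. It is universal among the monotone maps that identify $i$ and $j$ whenever $k_i=k_j$. Hence $k\mapsto[n]/k$ is a functor $\Delta_{\mathbb N}\to\Delta$, and $\rho$ is natural.

For a simplicial space $F$, or an object $F\in\mathcal P$, put
$$(\mathsf UF)_n=\coprod_{k\in\mathbb N^{n+1}}F_{[n]/k}.$$
The maps $\rho_k^*$ define $\pi:\mathsf UF\to F$.

**Lemma 2.6.** For every simplicial space $F$, the map $\pi$ is a Rezk equivalence.

*Proof:* The functor $\mathsf U$ preserves colimits, so we may take $F=\Delta^p$. An $n$-simplex of $\mathsf U\Delta^p$ is a pair $(\sigma,k)$, with $\sigma:[n]\to[p]$ monotone, such that $k_i=k_l$ implies $\sigma(i)=\sigma(l)$.

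Let $K_j$ consist of the simplices whose labels $k_i$ are all less than $j(p+1)$. Define $s_j:\Delta^p\to K_{j+1}$ by giving the $i$-th vertex of $\sigma$ the label $j(p+1)+\sigma(i)$. Then $\pi s_j=\mathrm{id}$.

Define $K_j\times E\to K_{j+1}$ as follows. For $\varepsilon\in\{0,1\}^{n+1}$, keep the label $k_i$ where $\varepsilon_i=0$, and use $j(p+1)+\sigma(i)$ where $\varepsilon_i=1$. The two kinds of label are distinct, so this is well defined. It shows that the inclusion $K_j\to K_{j+1}$ becomes homotopic to $s_j\pi$ in complete Segal spaces.

There, consider the sequence
$$\Delta^p\xrightarrow{s_0}K_1\xrightarrow{\pi}\Delta^p\xrightarrow{s_1}K_2\to\cdots.$$
The subsequence of copies of $\Delta^p$ consists of identities, so the first term maps to the colimit by an equivalence. A sequence is determined by the homotopy classes of its successive maps. So the other subsequence identifies this colimit, under $K_1$, with $\operatorname{colim}K_j=\mathsf U\Delta^p$. Thus the section $s_0$ of $\pi$ is a Rezk equivalence. QED.

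**Proposition 2.7.** The inclusion of precategories in weak precategories induces an equivalence on the localizations at $W$.

*Proof:* Let $A$ be a weak precategory with object set $X$. Define $R'A$, with object set $X\times\mathbb N$, as follows. For sequences $x$ in $X$ and $k$ in $\mathbb N$ of degree $n$, put
$$R'A(x,k)=\begin{cases}A(\bar x)&\text{if }x=\bar x\rho_k,\\ \emptyset&\text{if $x$ does not factor through }\rho_k.\end{cases}$$
The first condition is stable under faces and degeneracies. So this defines a weak precategory, naturally in $A$. The maps $\rho_k^*$ give $R'A\to A$. The trimmed nerve of $R'A$ is $\mathsf U(NA)$, so $R'A\to A$ lies in $W$ by Lemmas 2.6 and 1.5(ii).

On a constant sequence, $R'A$ has a value $A(x)\simeq *$. Replacing these values by $*$ gives a precategory $RA$ and a natural levelwise equivalence $R'A\to RA$. If $A$ is a precategory, then $R'A=RA$. So $R$ preserves $W$ and is inverse to the inclusion up to natural zigzags in $W$. QED.

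## 3. Model structures on precategories

We now have the tools to verify the recognition lemma. We do so first for flat inclusions and then for the usual cofibrations.

### 3.0 The recognition lemma

**Lemma 3.1** (Smith; [Be, Theorem 1.7]). Let $W$ be a class of maps and $I$ a set of maps in a locally presentable category. Suppose that:

0. $W$ contains the identities, is closed under retracts, and satisfies two out of three;
1. every $I$-injective map lies in $W$;
2. $\mathrm{cof}(I)\cap W$ is closed under pushouts and transfinite compositions;
3. for each $i\in I$, there is a set of members of $W$ such that every square from $i$ to a member of $W$ factors through one of them.

Then there is a combinatorial model structure with weak equivalences $W$ and cofibrations $\mathrm{cof}(I)$.

For our class $W$, condition 0 holds, and condition 3 follows from Lemma 1.8(c). Suppose that $I$ consists of flat inclusions, or that (P) holds and $I$ consists of injective cofibrations. Then Lemma 2.2 and Proposition 2.5 give condition 2, by transfinite induction in the case of chains. They also show that a pushout of a member of $W$ along an $I$-cofibration lies in $W$.

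So in both cases only condition 1 remains to be checked, and the resulting structure will be left proper.

### 3.1 A model structure for every base

**Lemma 3.2.** Every map $f:A\to B$ of precategories factors as a flat inclusion $i_f$ followed by a map $q_f\in W$.

*Proof:* Let $X=\operatorname{Ob}A$, and let $\pi:X\times\{0,1\}\to X$ be the projection. Let $Q\to\mathrm{id}$ be a functorial cofibrant replacement in $M$. Define $\mathrm{Cyl}$ from $\pi^*A$ by applying $Q$ to the values at the sequences that meet both $X\times\{0\}$ and $X\times\{1\}$.

If $s\varphi$ meets both parts, then so does $s$. So $\mathrm{Cyl}$ is a precategory, and $\mathrm{Cyl}\to\pi^*A$ is a levelwise equivalence. By Lemma 1.8(b), the composite $\mathrm{Cyl}\to A$ lies in $W$. Its two sections $e_0,e_1:A\to\mathrm{Cyl}$ are flat inclusions and lie in $W$.

Let $Z$ be the pushout of $e_1$ along $f$. By Proposition 2.5, $B\to Z$ lies in $W$. Hence so does its retraction $q_f:Z\to B$, induced by $\mathrm{Cyl}\to A\to B$.

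Let $i_f$ be the composite of $e_0$ with $\mathrm{Cyl}\to Z$. Then $q_fi_f=f$. By (2), the values of $Z$ on $X\times\{0\}$ are those of $A$, and the values on sequences mixed for $i_f$ are coproducts of cofibrant objects. So $i_f$ is flat. QED.

**Proposition 3.3.** For every $M$, there is a left proper combinatorial model structure on $\mathrm{PC}(M)$ with weak equivalences $W$ in which every cofibration is a flat inclusion.

*Proof:* Take $\lambda$ as in Lemma 1.8(c). Let $I$ be the set of the $i_f$, where $f$ runs through representatives of the maps between $\lambda$-presentable precategories.

Let $p$ be $I$-injective, and consider a square from such an $f$ to $p$. Lifting against $i_f$ factors this square through $q_f\in W$. By the choice of $\lambda$, it then factors through a member of $W$ between $\lambda$-presentable objects.

So these members of $W$ form a cofinal full subcategory of the $\lambda$-filtered category of $\lambda$-presentable arrows over $p$. Hence $p$ is a $\lambda$-filtered colimit of members of $W$, and $p\in W$. This is condition 1. QED.

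### 3.2 The homotopy theory of precategories

The last step of the next proof is a form of the approximation argument of Waldhausen and Cisinski [Ci, §7.6].

**Proposition 3.4.** The functor $\Gamma$ induces an equivalence $\mathcal Q=\mathrm{PC}(M)[W^{-1}]\to\mathrm{Cat}(\mathcal M)$.

*Proof:* By Proposition 3.3, $\mathcal Q$ is presentable. The induced functor, still written $\Gamma$, is conservative. It preserves coproducts and pushouts by Lemma 1.8(a) and Proposition 2.5. So it has a right adjoint $G$.

We claim that every map $\alpha:\Gamma A\to\mathcal C$ is the image of a morphism of $\mathcal Q$ followed by an equivalence.

Choose an inclusion of sets $j:X=\operatorname{Ob}A\to Y$ and a map $u:Y\to\mathcal C_0$ that extends $\alpha$ on objects and is surjective on $\pi_0$. Then $u^*\mathcal C\to\mathcal C$ is a Dwyer–Kan equivalence. By (M2), $u^*\mathcal C\simeq NB$ for a weak precategory $B$.

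The map $NA\to\mathcal C$ factors through a map $A\to j^*B$ in $\mathrm{Fun}(\Delta_X^{op},\mathcal M)$. By (M2) again, this map is represented by a zigzag of weak precategories $A\xleftarrow{\sim}A'\to j^*B$. By Proposition 2.7, the zigzag $A\leftarrow A'\to B$ defines a morphism of $\mathcal Q$. Since $\Gamma B\simeq\mathcal C$, the claim follows.

Apply the claim to the counit $\epsilon:\Gamma G\mathcal C\to\mathcal C$. We get $\epsilon\simeq e\circ\Gamma\varphi$ with $e:\Gamma B\to\mathcal C$ an equivalence. Let $\psi:B\to G\mathcal C$ be adjoint to $e$. Then $\epsilon\circ\Gamma\psi\simeq e$, and so $\psi\varphi\simeq\mathrm{id}$ by adjunction. Thus $\Gamma\psi\circ e^{-1}$ is a two-sided inverse of $\epsilon$. Since $\Gamma$ is conservative, the unit is an equivalence too. QED.

### 3.3 The usual cofibrations

Call a set $I$ of maps *admissible* if:

- it consists of $\emptyset\to\mathrm{pt}$ and of injective cofibrations that are bijective on objects;
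- for every $I$-injective $p:A\to B$, all the maps $A(s)\to B(ps)$ are trivial fibrations.

Let $g:U\to V$ run through generating cofibrations of $M$, and let $n\geq1$. The *projective* cofibrations are generated by $\emptyset\to\mathrm{pt}$ and the $\theta(n,g)$. This set is admissible by (1).

The *Reedy* cofibrations are generated by $\emptyset\to\mathrm{pt}$ and Pellissier's maps $\mathrm{Attach}_n(g)$. The target of $\mathrm{Attach}_n(g)$ is $\theta(n,V)$. Its source is obtained by replacing $V$ with $U$ at the surjective weakly increasing sequences. Lifting against these maps says that $A\to p^*B$ is a Reedy trivial fibration, so this set is admissible too.

**Lemma 3.5.** The injective cofibrations are generated by an admissible set.

*Proof:* For a finite set $S$, let $\mathrm{PC}(S,M)$ be the locally presentable category of precategories with fixed object set $S$. Evaluation at nonconstant sequences, with values in $M$, preserves colimits. So does evaluation at constant sequences, with values in $*/M$.

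The preimage of a cofibrantly generated class under a cocontinuous functor of locally presentable categories is cofibrantly generated [MR, Remark 3.8]. So the levelwise cofibrations of $\mathrm{PC}(S,M)$ are generated by a set. Let $I$ be the union of these sets, over one $S$ of each finite cardinality, together with $\emptyset\to\mathrm{pt}$.

Let $A\to B$ be an injective cofibration. Adjoining points gives $A\to A^+$, where $A^+\to B$ is bijective on objects and a levelwise cofibration. Well-order the nonempty finite subsets of $\operatorname{Ob}B$, with smaller cardinalities first. Define $B_\alpha(s)$ to be $B(s)$ if the set of entries of $s$ is among the first $\alpha$ subsets, and $A^+(s)$ otherwise.

These form a continuous chain from $A^+$ to $B$. If $S$ is the next subset, then $B_\alpha\to B_{\alpha+1}$ is a pushout of $B_\alpha|_S\to B|_S$. So $A\to B$ lies in $\mathrm{cof}(I)$. The reverse inclusion is Lemma 2.2. Finally $I$ is admissible, because the $\theta(n,g)$ are injective cofibrations. QED.

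**Proposition 3.6.** Assume (P), and let $I$ be admissible. Then $W$ and $\mathrm{cof}(I)$ define a left proper combinatorial model structure.

*Proof:* An $I$-injective map $p:A\to B$ is surjective on objects, and $A\to p^*B$ is a levelwise equivalence. So $p\in W$ by Lemma 1.8(b). This is condition 1. QED.

### 3.4 Necessity of condition (P)

**Proposition 3.7.** Suppose that $W$ is the class of weak equivalences of a model structure on $\mathrm{PC}(M)$ in which the projective cofibrations are cofibrations. Then $M$ satisfies (P).

*Proof:* Given maps from objects $U_j$ to objects $C$, $P_j$ and $Q_j$, define a precategory $S(C;U_j,P_j,Q_j)$ with objects $x$, $z$ and $y_j$, partially ordered by $x<y_j<z$. Its value is $*$ on constant sequences. On a nonconstant weakly increasing sequence, its value depends on the set of entries:

| Entries | $\{x,z\}$ | $\{x,y_j\}$ | $\{y_j,z\}$ | $\{x,y_j,z\}$ |
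|---|---|---|---|---|
| Value | $C$ | $P_j$ | $Q_j$ | $U_j$ |

All other values are $\emptyset$.

Its trimmed nerve is built from the object set by attaching $C\times\Delta^1$, $P_j\times\Delta^1$ and $Q_j\times\Delta^1$, and then $U_j\times\Delta^2$, along their boundaries. Let $\mathcal C$ be complete. By the Segal condition, the space of maps from this nerve to $\mathcal C$ sending $x,y_j,z$ to $a,b_j,c$ is
$$\mathrm{Map}(C,\mathcal C(a,c))\times_{\prod\mathrm{Map}(U_j,\mathcal C(a,c))}\prod\Big[\mathrm{Map}(P_j,\mathcal C(a,b_j))\times\mathrm{Map}(Q_j,\mathcal C(b_j,c))\Big].\tag{4}$$
The map from the right-hand factor to the base is given by composition in $\mathcal C$.

Now take data $C$, $U_j\to V_j$ and $D$ as in Definition 2.3. For each $j$, consider the map of precategories with three objects
$$T_j=S(U_j;U_j,V_j,*)\longrightarrow T_j'=S(V_j;V_j,V_j,*).$$
For both of them, (4) reduces to the bracket. So this map lies in $W$.

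Factor the natural maps $V_j\amalg_{U_j}V_j\to V_j$ and $*\amalg_{U_j}V_j\to *$ as cofibrations followed by weak equivalences, through objects $P_j$ and $Q_j$. Put $T''_j=S(V_j;V_j,P_j,Q_j)$.

The map $T_j\to T_j''$ is a projective cofibration. Indeed, attaching $\theta(2,U_j\to V_j)$ to $T_j$ gives
$$S(V_j;\,V_j,\,V_j\amalg_{U_j}V_j,\,*\amalg_{U_j}V_j),$$
and it remains to attach $\theta(1,-)$ of the two chosen cofibrations. Since $T''_j\to T'_j$ is a levelwise equivalence, $T_j\to T''_j$ is a trivial cofibration.

Push out the coproduct of these trivial cofibrations along $\coprod T_j\to S(C;U_j,V_j,*)$. By (2), the pushout is $S(D;V_j,P_j,Q_j)$. Composing with a levelwise equivalence, we find that
$$S(C;U_j,V_j,*)\longrightarrow S(D;V_j,V_j,*)$$
lies in $W$.

Apply (4) with all $b_j=c$, and take fibres over the identities in $\prod\mathrm{Map}(*,\mathcal C(c,c))$. The resulting equivalence is the map (3) for $H=\mathcal C(a,c)$. QED.

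### 3.5 The construction Cat and the fibrant objects

For a generating cofibration $g:U\to V$ and $n\geq2$, let $\mathrm{Boit}_n(g)$ be Pellissier's map to $\theta(n,V)$. Its source is $\theta(n,U)$ with $U$ replaced by $V$ at the weakly increasing sequences whose entries are two consecutive integers.

Apply the small object argument to these maps and to the $\theta(n,h)$, for $n\geq1$ and $h$ a generating trivial cofibration of $M$. This gives a natural map $A\to\mathrm{Cat}(A)$. The values of $\mathrm{Cat}(A)$ are fibrant and its Segal maps are trivial fibrations. So it is a Segal category.

**Proposition 3.8.** Assume (P). Then $A\to\mathrm{Cat}(A)$ lies in $W$. Consequently $f\in W$ if and only if $\mathrm{Cat}(f)$ is a Dwyer–Kan equivalence.

*Proof:* All the attached maps are injective cofibrations. By Proposition 2.5 it suffices to show that they lie in $W$. The $\theta(n,h)$ are levelwise equivalences.

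For $G\in\mathcal E$ and a simplicial set $T$, put $G\odot T=(G\times T)\amalg_{G\times T_0}T_0$. Let $\mathrm{Sp}\subset\Delta^n$ be the spine. The trimmed nerve of $\mathrm{Boit}_n(g)$ is
$$(U\odot\Delta^n)\amalg_{U\odot\mathrm{Sp}}(V\odot\mathrm{Sp})\longrightarrow V\odot\Delta^n.$$
Each $G\odot\mathrm{Sp}\to G\odot\Delta^n$ is a Rezk equivalence at every $K$. Conclude by two out of three and Lemma 1.5(ii). QED.

Fix an admissible set $I$. Call $A$ *locally fibrant* if $A\to\mathrm{pt}$ lifts against the $I$-cofibrations that are levelwise equivalences. For the projective and Reedy sets, this is fibrancy in the projective or Reedy model structure with fixed objects [St, Propositions 2.11 and 2.1], since these kinds of fibrancy are preserved by restriction along maps of object sets.

**Proposition 3.9.** Let $M$ be left proper. The fibrant objects of the structure of Proposition 3.6 are the locally fibrant Segal categories.

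*Proof:* A fibrant $A$ is locally fibrant. Factor $A\to\mathrm{Cat}(A)$ as an $I$-cofibration $A\to A'$ followed by an $I$-injective map. Then $A'$ is a Segal category, and $A\to A'$ is a trivial cofibration. So $A$ is a retract of $A'$, hence a Segal category.

Conversely, let $A$ be a locally fibrant Segal category. Its values are fibrant, because it lifts against the $\theta(n,h)$. Let $j:B_0\to B$ be a trivial cofibration and let $f:B_0\to A$. We extend $f$ to $B$ in three steps. Put $Y=\operatorname{Ob}B$, and give $\mathrm{PC}(Y,M)$ its projective model structure, which is left proper [St, Proposition 2.11].

*Step 1: extension on nerves.* Since $j\in W$, the composite $NB_0\to NA\to\Gamma A$ extends to $NB$. By Proposition 1.6,
$$NA\simeq\Gamma A\times_{\operatorname{cosk}(\Gamma A)_0}\operatorname{cosk}\operatorname{Ob}A,$$
and $\operatorname{Ob}A\to(\Gamma A)_0$ is surjective on $\pi_0$. Choosing lifts for the objects of $B$ outside $B_0$ therefore gives an extension $NB\to NA$ of $Nf$, up to homotopy. Let $r:Y\to\operatorname{Ob}A$ be its map on objects. We obtain a map $B\to r^*A$ in $\mathrm{Fun}(\Delta_Y^{op},\mathcal M)$.

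*Step 2: extension in the homotopy category.* For any set $Y$, the functor $\mathrm{Ho}\,\mathrm{PC}(Y,M)\to\mathrm{Ho}\,\mathrm{Fun}(\Delta_Y^{op},M)$ is fully faithful. Indeed, the inclusion is right Quillen with left adjoint $\mathrm{Red}$. If $F$ is a projectively cofibrant replacement of a precategory, the degeneracies $F(y)\to F(y,\dots,y)$ are cofibrations. So $F\to\mathrm{Red}F$ is a levelwise equivalence by left properness, and the derived counit is invertible.

Let $C$ be $B_0$ with the other objects of $B$ adjoined as points. Adjoining points is left adjoint to restriction, and both functors preserve levelwise equivalences. By Step 1 and (M2), the map $C\to r^*A$ induced by $f$ thus factors through $C\to B$ in $\mathrm{Ho}\,\mathrm{PC}(Y,M)$.

*Step 3: strict extension.* First, $C\to B$ is an $I$-cofibration. A lifting problem for it against an $I$-injective $p:G\to G'$ determines a map $v:Y\to\operatorname{Ob}G$. The map $v^*G\to(pv)^*G'$ is $I$-injective and bijective on objects, and a lift for $j$ against it solves the problem.

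Replace $C\to B$ by a projective cofibration $C'\to B'$ between projectively cofibrant objects. By Step 2 and homotopy extension [HTT, A.2.3.1], the map $C'\to r^*A$ extends strictly to $B'$. Hence $C\to r^*A$ extends to $B''=C\amalg_{C'}B'$. By left properness, $B''\to B$ is a levelwise equivalence.

Factor $B''\amalg_CB\to B$ as a projective cofibration into $B'''$ followed by a levelwise equivalence. Then $B''\to B'''$ is an $I$-cofibration and a levelwise equivalence. By local fibrancy, $B''\to A$ extends to $B'''$. Its restriction to $B$ extends $f$. QED.

### 3.6 The central theorem

**Theorem 3.10.** Let $M$ be a combinatorial model category.

**(A)** The category $\mathrm{PC}(M)$ has a left proper combinatorial model structure with weak equivalences $W$. A map of Segal categories is a weak equivalence if and only if it is a Dwyer–Kan equivalence. Categorification induces an equivalence
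$$\mathrm{PC}(M)[W^{-1}]\simeq\mathrm{Cat}(\mathcal M).$$

**(B)** The following conditions are equivalent.

1. $M$ satisfies (P).
2. $W$ and the projective cofibrations define a model structure.
3. $W$ and the Reedy cofibrations define a model structure.
4. $W$ and the injective cofibrations define a model structure.

They hold if $M$ is left proper. If the initial object of $\mathcal M$ is strict, they hold only if $M$ is left proper. When they hold, the three structures are left proper and combinatorial, and $f\in W$ if and only if $\mathrm{Cat}(f)$ is a Dwyer–Kan equivalence.

**(C)** If $M$ is left proper, the fibrant objects of these three structures are the locally fibrant Segal categories. In the projective case they are the Segal categories with fibrant values. In the Reedy case they are the Reedy fibrant Segal categories.

*Proof:* Part (A) combines Propositions 1.6, 3.3 and 3.4.

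In (B), condition 1 implies the others by Lemma 3.5 and Proposition 3.6. All three classes contain the projective cofibrations, so the converse implications follow from Proposition 3.7. The remaining assertions are Lemma 2.4 and Proposition 3.8.

Part (C) is Proposition 3.9. QED.

**Corollary 3.11.** For every combinatorial $M$, the iterated categories $\mathrm{PC}^n(M)$ have left proper combinatorial model structures presenting $\mathrm{Cat}^n(\mathcal M)$. From the second step on, any of the three usual classes of cofibrations may be used.

*Proof:* The output of (A) is left proper and combinatorial, so (B) applies to it. The same is true of the output of (B). QED.

## 4. Examples

We give some bases to which the theorem newly applies. Two further examples show that the restrictions in parts (B) and (C) cannot be removed.

### 4.1 Left proper bases

Suppose that the cofibrations of $M$ are the monomorphisms and that every object is cofibrant. Then $M$ is left proper, and by (1) the injective cofibrations are the monomorphisms of $\mathrm{PC}(M)$. We obtain a model structure of the form sought in [Pe], with no simplicial structure, no condition on products and no interval as a hypothesis.

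All three parts of the theorem also apply to chain complexes, simplicial groups, and simplicial categories with Bergner's model structure. These model categories are left proper and combinatorial, and none of them is cartesian.

### 4.2 A cartesian base where the usual cofibrations fail

We use a model category due to R. Barton; see [He, Example 5.4]. Let $M$ be the Boolean algebra $\{a,b,c,d\}$, with least element $a$ and greatest element $d$. The only nonidentity weak equivalence is $a\to b$. Every map is a fibration, and every map except $a\to b$ is a cofibration.

This model category is tractable, since its cofibrations are generated by $a\to c$ and $c\to d$. It is cartesian: the trivial cofibrations are the identities, and a pushout-product of cofibrations with target $b$ has $\mathrm{id}_b$ as a factor, so it is an identity.

It is not left proper, because the pushout of $a\to b$ along $a\to c$ is $c\to d$. Its underlying $\infty$-category is the poset $a<c<d$, whose initial object is strict. By (B), none of the three usual model structures exists on $\mathrm{PC}(M)$. The structure of (A) does exist, and it is left proper.

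### 4.3 A base with too few Segal categories

Let $M$ be the category of simplicial sets with a new terminal object $\top$ adjoined. It is locally presentable. Indeed, it is the full subcategory of $\mathrm{sSet}\times\mathrm{Set}$ orthogonal to $(\emptyset,2)\to(\emptyset,1)$ and to the maps $(\emptyset,1)\to(\Delta^n,1)$.

Define the weak equivalences and fibrations by replacing $\top$ with $\Delta^0$. Take as cofibrations the monomorphisms of simplicial sets and $\mathrm{id}_\top$. The axioms follow from those for simplicial sets, and $\mathcal M=\mathcal S$.

In any precategory, the degeneracy $\top\to A(x,x)$ forces $A(x,x)=\top$. So every Segal category has contractible endomorphism spaces. By (A), however, some precategory has as its categorification the completion of the one-object category $\mathbb Z/2$. By Proposition 1.6, that precategory is not equivalent to any Segal category. Therefore no model structure with weak equivalences $W$ can have only Segal categories as its fibrant objects.

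Two questions are left aside. The generating cofibrations in (A) depend on the choice of a cardinal, and we give no explicit description of the fibrant objects of that structure. We also make no claim that the structures of Theorem 3.10 are cartesian; for cartesian bases that property is the subject of Simpson's theorem.

## Abstract

For every combinatorial model category $M$, we construct a left proper combinatorial model structure on $M$-precategories that presents the $\infty$-categories enriched in $M$ for the cartesian product. This removes the cartesian, tractability and left properness hypotheses from the existence theorem of Pellissier, Lurie and Simpson. We also determine exactly when the projective, Reedy or injective cofibrations can be used. Left properness is sufficient, and it is necessary when the initial object is homotopically strict.
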